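# The Latent Energy of a Wide Random Decoder Is a Spherical Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction loss of a deep decoder with Gaussian weights as an energy on the $N$-dimensional latent sphere. There are two results. First, once the smallest width $n$ is much larger than $N$, this energy lies in the universality class of an explicit mixed spherical $p$-spin glass. This holds at any fixed depth and for any Lipschitz activation. The free energies differ by $O(\sqrt{N/n})$, and both the width condition and the rate are optimal. Second, we determine the prior strength at which the landscape trivializes. Below it there are exponentially many separated near-minimizers. Above it, for smooth activations, a single basin remains, and at polynomial widths of at least $(N\log N)^3$ there are exactly two critical points.

## 1 Introduction

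Spherical spin glasses are among the few rugged landscapes whose phases are known exactly. Ascárate, Lebrat, Santa Cruz, Fookes and Salvado [1] propose to bring this knowledge to autoencoders, with latent coordinates as spins and the prior as a magnetic field. Their main theorem expands the latent energy in monomials and bounds the coefficient tensors geometrically, assuming a geometric bound on derivatives. Its constant depends on $N$, and every polynomial decoder with squared loss satisfies its hypothesis. It therefore determines neither a free energy nor a phase.

**The universality question.** For wide decoders with random weights, [1] expects Gaussian spin-glass behaviour but leaves this as a heuristic. The edge of topological trivialization is located there only empirically. A central limit theorem at finitely many codes cannot settle either point, because the Gibbs measure lives on an exponentially small set that depends on the weights.

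**What we show.** The results come in two parts.

- Sections 3 and 4 attach an explicit mixture $\xi_N$ to a decoder and an input, and define the observables. Theorem 5.1 compares the decoder with the corresponding spin glass, with dimension-free constants. The Crisanti–Sommers formula follows.
- Theorem 5.3 shows that the decoder's landscape trivializes at the prior strength $\lambda_c=(\xi''(1)-\xi'(1))_+^{1/2}$, where $\xi$ is the limiting mixture.

**Scope.** The weights are Gaussian, as at initialization. Biases, gains and the input are deterministic and bounded, and may vary from neuron to neuron. We make no claim about trained weights.

**Glossary.** Appendix A collects terminology. The proofs are in Appendices B and C.

## 2 Related Work

**Spherical spin glasses.** The Crisanti–Sommers formula [2] was proved in [3, 4], and its zero-temperature form in [5, 6]. Trivialization was studied in [7], and the threshold for mixed models was found in [8]. Huang and Sellke [9] extended it to approximate critical points. Multiple valleys are studied in [10, 11].

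**Universality.** Our replacement argument follows Lindeberg's method as used in [12]. Constraint satisfaction problems at large density are known to approach Gaussian spin glasses [13, 14]. Smoothed min–max statistics are compared in [15].

**Random networks.** Gaussian approximations of deep networks such as [16, 17] concern fixed input dimension. The accumulation of kernel fluctuations over layers is described in [18]. The works [19, 20] prove benign landscapes for inverting random generators when the target is near the range, so that the mean of the loss dominates. For one-layer models in the proportional regime, see [21, 22] on trivialization and [23] on the free energy.

**Relation of this work to earlier analyses.** Besides [1], the closest work is that of Winer and Hanin [24]. They treat a scalar-output deep network as a Hamiltonian over its input, using the non-rigorous replica method at proportional widths. To our knowledge, no earlier theorem gives the free energy or the sharp trivialization threshold of a deep decoder's loss when the width grows only slightly faster than $N$. The Gaussian threshold itself is not new. We reprove the Gaussian statements we need because our mixtures vary with $N$ and need not decay exponentially.

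## 3 Random decoders as latent spin-glass systems

### 3.1 Spherical spin glasses

Let $S$ be the unit sphere of $\mathbb R^N$, with geodesic distance $\operatorname{dist}$. A *mixture* is a series $\xi(q)=\sum_{p\ge0}\xi_pq^p$ with $\xi_p\ge0$ and $\xi'(1)<\infty$. Its spin glass is the centred Gaussian field $G$ on $S$ with
$$\mathbb E\,G(u)G(u')=\xi(\langle u,u'\rangle)/N.$$
The free energy of $f:S\to\mathbb R$, with respect to the uniform probability measure, is
$$F_\beta(f)=-\frac1{\beta N}\log\int_Se^{-\beta Nf(u)}\,du .$$
Fix a unit vector $m$ and $\lambda\ge0$. Define
$$\mathcal P_\beta(\xi)=\inf_\zeta\frac12\Big[\beta^2\!\int_0^1(\xi'+\lambda^2)\zeta\,dq+\int_0^{\hat q}\frac{dq}{\int_q^1\zeta}+\log(1-\hat q)\Big],$$
$$\mathcal G(\xi)=\inf_\chi\mathcal Q(\xi,\chi),\qquad \mathcal Q(\xi,\chi)=\frac12\Big[(\xi'(0)+\lambda^2)\chi(0)+\int_0^1\Big(\xi''\chi+\frac1\chi\Big)dq\Big].$$
Here $\zeta$ is a distribution function on $[0,1]$ with $\zeta(\hat q)=1$ for some $\hat q<1$. The function $\chi$ is continuous, positive, concave and nonincreasing on $[0,1]$.

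For polynomial $\xi$ with $\xi_0=\xi_1=0$, it is known [3, 4], [5, Theorem 1] that
$$-\beta\,\mathbb EF_\beta(G-\lambda\langle m,\cdot\rangle)\to\mathcal P_\beta(\xi),\qquad -\mathbb E\min_S(G-\lambda\langle m,\cdot\rangle)\to\mathcal G(\xi).\tag{1}$$

### 3.2 Decoders as energies on the latent sphere

Write the latent code as $\mu=\sqrt Nu$. The decoder has fixed depth $L$, widths $n_1,\dots,n_L$ and output dimension $d=n_L$. Put $n=\min_\ell n_\ell$ and
$$a^0(u)=u,\qquad a^\ell_i(u)=n_\ell^{-1/2}\phi_{\ell i}\big(\langle w_{\ell i},a^{\ell-1}(u)\rangle\big),\qquad Q_\ell=|a^\ell|^2,$$
where the $w_{\ell i}$ are independent standard Gaussian vectors. The deterministic functions $\phi_{\ell i}$ include gains and biases. In the last layer they also subtract the input coordinate $x_i$, so $Q_L(u)$ is the mean squared reconstruction error.

### 3.3 The mixture of a decoder

Set $\kappa_0(q)=q$ and $q_\ell=\kappa_\ell(1)$. At layer $\ell$, let $(Z,Z')$ be centred Gaussian with variances $q_{\ell-1}$ and covariance $\kappa_{\ell-1}(q)$. Let $Z_0$ be standard normal, and define
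$$\kappa_\ell(q)=\frac1{n_\ell}\sum_i\mathbb E\,\phi_{\ell i}(Z)\phi_{\ell i}(Z'),\qquad \nu_\ell(q)=\frac1{n_\ell}\sum_i\operatorname{Cov}\big(\phi_{\ell i}(Z)^2,\phi_{\ell i}(Z')^2\big),$$
$$V_\ell(s)=\frac1{n_\ell}\sum_i\mathbb E\,\phi_{\ell i}(\sqrt sZ_0)^2,\qquad \omega_\ell=\prod_{j=\ell+1}^LV_j'(q_{j-1}).$$
The mixture of the decoder is
$$\boxed{\ \xi_N(q)=\sum_{\ell=1}^L\frac n{n_\ell}\,\omega_\ell^2\,\nu_\ell(q).\ }\tag{2}$$

We always assume (A), and assume (S) only where stated.

- **(A)** Each $\phi_{\ell i}$ is $B$-Lipschitz with $|\phi_{\ell i}(0)|\le B$, and $q_\ell\ge1/B$ for $\ell<L$.
- **(S)** For every $j\ge1$, the $j$-th derivatives of the $\phi_{\ell i}$ are bounded uniformly in $\ell,i,N$.

ReLU satisfies the Lipschitz condition. Tanh, GELU, SiLU and softplus also satisfy (S).

By Hermite expansion, $\xi_N$ has nonnegative coefficients. The $j$-th derivative of $\mathbb E\,g(Z)g(Z')$ in the covariance is $\mathbb E\,g^{(j)}(Z)g^{(j)}(Z')$. Hence (A) bounds $\xi_N(1)+\xi_N'(1)$ uniformly in $N$, and (S) bounds each $\xi_N^{(j)}(1)$.

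The normalized latent energy is
$$f_\lambda(u)=X(u)-\lambda\langle m,u\rangle,\qquad X=\sqrt{n/N}\,(Q_L-q_L).$$
Up to a positive factor and an additive constant, this is the energy $\|x-D(\mu)\|^2+\frac{\lambda'}2\|\mu-\sqrt Nm\|^2$ of [1], with decoder $D$ and $\lambda'=\lambda d/\sqrt{Nn}$.

## 4 Observables for latent-phase diagnosis

The free energy describes equilibrium. Statements about basins also quantify over atypical points and their neighbours, so they need a larger class of observables.

**Definition 4.1.** A *min–max observable of order $k$* is a functional
$$\Gamma(f)=\inf_{s\in\mathcal A}\sup_{t\in\mathcal B}T_{st}f,\qquad T_{st}f=g(s,t)+\sum_{j=1}^k\theta_j(s,t)\,f(u_j(s,t)).$$
Here $\mathcal A,\mathcal B$ are nonempty subsets of the ball of radius $k$ in $\mathbb R^{kN}$. The deterministic maps $g$, $\theta_j$ and $u_j$ are $k$-Lipschitz on $\mathcal A\times\mathcal B$, with $|\theta_j|\le k$ and $u_j\in S$.

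Examples are the ground-state energy and the lowest energy of two codes at a prescribed overlap. Others are built from
$$\operatorname{drop}_\delta f(u)=f(u)-\min_{\operatorname{dist}(u,v)\le\delta}f(v).$$
To fit the definition, parametrize the neighbours of $u$ as $\exp_u(\delta(v-\langle v,u\rangle u))$ with $|v|\le1$. A maximum over finitely many expressions is encoded by an integer coordinate of $t$.

## 5 Universality and Trivialization Results

### 5.1 Universality

**Theorem 5.1 (Latent universality).** *Let $G$ have a mixture $\xi$ with $\xi(1)+\xi'(1)\le k$, and put*
$$\Delta=\sqrt{N/n}+\sup_{[-1,1]}|\xi_N-\xi|.$$
*There is $C=C(L,B,k)$ such that, if $n\ge CN$ and $r\in(0,1]$, each of the following bounds holds with probability at least $1-Ce^{-Nr^2/C}$.*

*(a) For given $\beta>0$ and a given bounded measurable prior penalty $\Phi$,*
$$|F_\beta(X+\Phi)-\mathbb EF_\beta(G+\Phi)|\le C(1+\beta)^2\Delta+r .$$

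*(b) For a given min–max observable of order $k$,*
$$|\Gamma(X)-\mathbb E\Gamma(G)|\le C\Delta^{1/4}+r .$$

One may always take $\xi=\xi_N$. The penalty $\Phi$ can be any bounded function of the hyperspherical angles of the code.

**Corollary 5.2.** *If $n/N\to\infty$ and $\xi_N\to\xi$ pointwise on $[-1,1]$, then, in probability,*
$$-\beta F_\beta(f_\lambda)\to\mathcal P_\beta(\xi),\qquad -\min_Sf_\lambda\to\mathcal G(\xi).$$

**Optimality.** Take $L=1$, $\phi(h)=h$, $x=0$, $\lambda=0$ and $n=\alpha N$. Then $\xi_N=2q^2$, and $\mathcal P_\beta=\beta^2$ for $\beta\le1/2$, the high-temperature value [3]. On the other hand, $NX(u)$ has the law of $\alpha^{-1/2}(\chi_n^2-n)$. With $z=\beta/\sqrt\alpha$, Markov's inequality gives, with high probability,
$$-\beta F_\beta(X)\le\alpha\big[z-\tfrac12\log(1+2z)\big]+o(1).$$
The main term is strictly below $\beta^2$ for every $\alpha$, and equals $\beta^2-\frac43\beta^3\alpha^{-1/2}+O(\alpha^{-1})$. Thus $n/N\to\infty$ cannot be dropped, and the rate in (a) cannot be improved in general.

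### 5.2 Topological trivialization

**Theorem 5.3 (The edge of trivialization).** *Suppose $n/N\to\infty$ and $\xi_N\to\xi$ pointwise on $[-1,1]$.*

*(a) Let $\lambda^2+\xi'(1)<\xi''(1)\le\infty$. There is $\delta>0$ such that, for every $\varepsilon>0$ and some $\sigma=\sigma(\varepsilon)>0$, with high probability the set $\{f_\lambda\le\min f_\lambda+\varepsilon\}$ contains at least $e^{\sigma N}$ points at mutual distance at least $\delta$.*

*(b) Let $\lambda^2+\xi'(1)>\xi''(1)$ and assume (S). Fix $k$.*

1. *There are $c,C>0$ such that, for each small fixed $\delta$, with high probability every $u$ at distance at least $C\delta$ from a global minimizer has $\operatorname{drop}_\delta f_\lambda(u)\ge c\delta^2$.*
2. *Suppose $N\log^9N\le n_\ell\le N^k$ for all $\ell$. For each $\rho>0$ there is $c>0$ such that, with high probability, two balls of radius $\rho$ cover $\{|\nabla f_\lambda|\le c\}$.*
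3. *Suppose $(N\log N)^3\le n_\ell\le N^k$ for all $\ell$. With high probability $f_\lambda$ has exactly two critical points, a nondegenerate minimum and a nondegenerate maximum.*

The conclusions of (a) and (b1) exclude each other, so the threshold is sharp whenever $n/N\to\infty$.

**Example.** Take one hidden layer with activation $\phi$ and a linear read-out. With $\overline{x^2}=|x|^2/d$, formula (2) reads
$$\xi_N=\frac nd\big(2\kappa_1^2+4\overline{x^2}\kappa_1\big)+\frac n{n_1}\operatorname{Cov}\big(\phi(Z)^2,\phi(Z')^2\big).$$
Replacing the decoder by its infinite-width Gaussian process loses the last term.

For $\phi=\cos-\sin$ we have $\kappa_1=e^{q-1}$, and the covariance above is $e^{-4}\sinh4q$. If $n_1=d$, then $\lambda_c^2=10(1-e^{-8})$, whereas the Gaussian-process replacement predicts $4$.

For ReLU with $n_1=d$ we have $\kappa_1''=(2\pi)^{-1}(1-q^2)^{-1/2}$. Then $\xi''(1)=\infty$, so the mixture does not decay exponentially, and Theorem 5.1 still applies.

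## 6 Conclusion

For random decoders, the latent spin-glass picture holds at optimal width, and the critical prior strength can be computed from the architecture and the input. We leave open the case of trained weights, the exact count in (b3) at near-linear width, and the number of exact critical points below the threshold.

## A Glossary

**Overlap.** The inner product of two unit codes.

**Trivialization.** The passage from many basins to one as the field grows.

**With high probability (w.h.p.).** With probability tending to one as $N\to\infty$.

**Norms.** $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$ are the sub-exponential and sub-Gaussian norms. The Hölder norm $\|\cdot\|_{C^{1/2}}$ includes the supremum norm. Gradients and Hessians on $S$ are Riemannian.

**Constants.** The constants $c,C$ may change from line to line. They never depend on $N$ or on the widths.

## B From decoders to spherical $p$-spin glasses

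We write the loss as a sum of small contributions, one per neuron. We then replace these by Gaussian fields, starting from the last layer.

### B.1 Uniform estimates

Let $g,\tilde g\in\{1,\phi_{\ell i},\phi_{\ell i}^2\}$. Then $\mathbb E\,g(Z)\tilde g(Z')$ is Lipschitz in the covariance matrix of $(Z,Z')$, as long as both variances stay in a compact subset of $(0,\infty)$. To see this, write $Z=sZ_0$ and $Z'=s'Z_1$, with standard normals of correlation $\rho$. The derivatives in $s$ and $\rho$ are $\mathbb E[Z_0g'(Z)\tilde g(Z')]$ and $ss'\,\mathbb E[g'(Z)\tilde g'(Z')]$, which are bounded, and $s'$ is symmetric to $s$. On such compact sets each derivative of $V_\ell$ is also bounded, by differentiating the Gaussian density.

**Lemma B.1 (Chaining).** *Let $R$ be a continuous vector-valued process on $S$ or $S\times S$, and let $0<\gamma'<\gamma\le1$. Suppose*
$$\mathbb P\big(|R(s)-R(t)|>M|s-t|^\gamma\big)\le2e^{-MN}\quad\text{for all }s,t\text{ and }M\ge1 .$$
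*Then, for $M\ge1$, the $\gamma'$-Hölder seminorm of $R$ exceeds $CM$ with probability at most $Ce^{-MN}$.*

*Proof.* For $j\ge1$ take $2^{-j}$-nets of size at most $e^{C_0jN}$. Apply the hypothesis at level $(M+4C_0)j$ to all pairs in the union of nets $j$ and $j+1$. The total failure probability is at most $Ce^{-MN}$. Chaining from the scale $2^{-j_0}\asymp|s-t|$ bounds the increment by $CM\sum_{j\ge j_0}j2^{-j\gamma}\le CM|s-t|^{\gamma'}$. ∎

The increments of $G$ have variance at most $\xi'(1)|u-u'|^2/N$. Hence $\mathbb E\|G\|_{C^{1/2}}\le C$.

Put $Y_\ell=Q_\ell-V_\ell(Q_{\ell-1})$ and $\gamma_\ell=1-\ell/(2L)$.

**Lemma B.2.** *Let $n\ge CN$. There are decreasing events $\Omega_\ell$, determined by the first $\ell$ layers, with $\mathbb P(\Omega_L)\ge1-Ce^{-N}$. On $\Omega_\ell$, for all $u,u'$,*
$$|a^\ell(u)-a^\ell(u')|\le C|u-u'|^{\gamma_\ell},$$
$$\big|\langle a^\ell(u),a^\ell(u')\rangle-\kappa_\ell(\langle u,u'\rangle)\big|+\|Y_\ell\|_{C^{1/2}}\le C\sqrt{N/n}.$$

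*Proof.* Condition on earlier layers in $\Omega_{\ell-1}$. There $1/(2B)\le Q_{\ell-1}\le C$, since $n\ge CN$.

Let $W_\ell$ have rows $w_{\ell i}$. For fixed $z$ and $M\ge1$, we have $|W_\ell z|\le CM\sqrt{n_\ell}|z|$ except with probability $e^{-MN}$. Since $\phi_{\ell i}$ is Lipschitz, Lemma B.1 gives the first bound.

Next let $R(u,u')$ be $\langle a^\ell(u),a^\ell(u')\rangle$ minus its conditional mean. It is an average of $n_\ell$ independent centred variables. Their $\psi_1$-norms are at most $C$, and those of their increments are at most $C|s-t|^{\gamma_{\ell-1}}$. By Bernstein's inequality, an increment of $R$ exceeds $CM\sqrt{N/n}\,|s-t|^{\gamma_{\ell-1}}$ with probability at most
$$2\exp\big(-\min\{M^2Nn_\ell/n,\ Mn_\ell\sqrt{N/n}\}\big)\le2e^{-MN}.$$
Lemma B.1, together with the same estimate at one base point, gives $\|R\|_{C^{1/2}}\le C\sqrt{N/n}$.

Now $Y_\ell(u)=R(u,u)$. The conditional mean is within $C\sqrt{N/n}$ of $\kappa_\ell$, by the Lipschitz dependence on covariances. ∎

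On $\Omega_L$, the recursion $Q_\ell=V_\ell(Q_{\ell-1})+Y_\ell$ gives $\|X\|_{C^{1/2}}\le C$. Taylor's formula gives
$$Q_\ell-q_\ell=V_\ell'(q_{\ell-1})(Q_{\ell-1}-q_{\ell-1})+Y_\ell+O(N/n).$$
Iterating,
$$\sup_S|X-X^\circ|\le C\sqrt{N/n},\qquad X^\circ=\frac1N\sum_{\ell,i}\varepsilon_\ell U_{\ell i},\qquad\varepsilon_\ell=\frac{\sqrt{Nn}}{n_\ell}.\tag{3}$$
Here $U_{\ell i}(u)$ is $\omega_\ell\,\phi_{\ell i}(\langle w_{\ell i},a^{\ell-1}(u)\rangle)^2$ minus its mean given the earlier layers. Note that $\varepsilon_\ell\le\sqrt{N/n}$ and $n_\ell\varepsilon_\ell^2\le N$.

### B.2 Replacing one neuron

Given probability measures $ds$ and $dt$ on the index sets, define
$$F(f)=-\frac1{\beta N}\log\int\Big(\int e^{\beta NT_{st}f}\,dt\Big)^{-1}ds .$$
In this subsection $T_{st}$ need only have bounded measurable data, with $|\theta_j|\le k$. The free energy $F_\beta(f+\Phi)$ is the case $T_{st}f=f(s)+\Phi(s)$.

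**Lemma B.3.** *Let $f$ be bounded and deterministic. Let $U$ be a centred continuous field with $\sup_u\|U(u)\|_{\psi_1}\le C$. Put $\Theta(\tau)=\beta NF(f+\tau U/(\beta N))$. For $|\tau|\le c$,*
$$\|\Theta(\tau)-\Theta(0)\|_{\psi_1}\le C|\tau|,\qquad |\mathbb E\Theta(\tau)-\Theta(0)-\tau^2\Lambda(\operatorname{Cov}U)|\le C|\tau|^3.$$
*The linear functional $\Lambda$ does not depend on $U$ and satisfies $|\Lambda(K)|\le C\sup|K|$. The constants do not depend on $f$ or $\beta$.*

*Proof.* Put $\bar U=\sum_j\theta_jU(u_j)$, a function of $(s,t)$ with bounded $\psi_1$-norm. Let
$$\mathcal L_s(\tau)=\log\int e^{\beta NT_{st}f+\tau\bar U}dt,\qquad\text{so that}\qquad\Theta=-\log\int e^{-\mathcal L_s}ds .$$
Let $\langle\cdot\rangle_\tau$ be the average in which $s$ has density proportional to $e^{-\mathcal L_s}$, and $t$ given $s$ has density proportional to $e^{\beta NT_{st}f+\tau\bar U}$. The derivatives of $\mathcal L_s$ are conditional cumulants of $\bar U$. With variances taken under this average,
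$$\Theta'=\langle\mathcal L'\rangle,\qquad\Theta''=\langle\mathcal L''\rangle-\operatorname{Var}\mathcal L',$$
$$\Theta'''=\langle\mathcal L'''\rangle-3\operatorname{Cov}(\mathcal L',\mathcal L'')+\langle(\mathcal L'-\langle\mathcal L'\rangle)^3\rangle .$$
Thus $|\Theta'|\le\langle|\bar U|\rangle_\tau$ and $|\Theta'''|\le C\langle|\bar U|^3\rangle_\tau$.

Put $M_s=\langle e^{\tau\bar U}\mid s\rangle_0$. The density of $\langle\cdot\rangle_\tau$ with respect to $\langle\cdot\rangle_0$ is $e^{\tau\bar U}M_s^{-2}/\langle M^{-1}\rangle_0$. Jensen's inequality gives
$$M_s^{-2}\le\langle e^{-2\tau\bar U}\mid s\rangle_0,\qquad\langle M^{-1}\rangle_0^{-1}\le\langle e^{\tau\bar U}\rangle_0 .$$
So for $|\tau|\le c$,
$$\langle e^{c|\bar U|}\rangle_\tau\le\langle e^{4c|\bar U|}\rangle_0\,\langle e^{c|\bar U|}\rangle_0\le\langle e^{5c|\bar U|}\rangle_0 .$$
The measure $\langle\cdot\rangle_0$ is deterministic, so the right side has expectation at most $2$ for small $c$. Hence $\|\Theta'(\tau)\|_{\psi_1}$ and $\mathbb E|\Theta'''(\tau)|$ are at most $C$.

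Finally, $\mathbb E\Theta'(0)=0$. Also $\Theta''(0)$ is the integral of $\bar U_{st}\bar U_{s't'}$ against a deterministic signed measure of total variation at most $4$. Taylor's formula proves both claims. ∎

### B.3 Proof of Theorem 5.1

Assume first that $\beta\Delta\le c$. Let $\tilde U_{\ell i}$ be independent centred Gaussian fields, independent of the decoder, with covariance $\omega_\ell^2\operatorname{Cov}(\phi_{\ell i}(Z)^2,\phi_{\ell i}(Z')^2)$ evaluated at $q=\langle u,u'\rangle$. Then $N^{-1}\sum\varepsilon_\ell\tilde U_{\ell i}$ has mixture $\xi_N$. Define
$$R_\ell=\mathbb E_{\tilde U}F\Big(\frac1N\sum_{j\le\ell}\sum_i\varepsilon_jU_{ji}+\frac1N\sum_{j>\ell}\sum_i\varepsilon_j\tilde U_{ji}\Big).$$
This depends only on the first $\ell$ layers, and $R_L=F(X^\circ)$.

**The mean.** Condition on earlier layers in $\Omega_{\ell-1}$. The fields $U_{\ell i}$ are then independent, centred and bounded in $\psi_1$. By Lemma B.2, their covariances differ from those of $\tilde U_{\ell i}$ by at most $C\sqrt{N/n}$. Replace them one at a time, using Lemma B.3 with $\tau=\beta\varepsilon_\ell$. The conditional mean of $R_\ell$ differs from $R_{\ell-1}$ by at most
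$$\frac{Cn_\ell}{\beta N}\Big(\beta^2\varepsilon_\ell^2\sqrt{N/n}+\beta^3\varepsilon_\ell^3\Big)\le C(\beta+\beta^2)\sqrt{N/n}.$$

**Concentration.** Reveal the neurons of layer $\ell$ in order. Given all other neurons, deleting $U_{\ell i}$ changes $R_\ell$ by a variable of $\psi_1$-norm at most $C\varepsilon_\ell/N$, by Lemma B.3. The martingale differences therefore obey the same conditional bound. By the martingale Bernstein inequality, $R_\ell$ is within $r/L$ of its conditional mean, except with probability $2e^{-cNr^2}$.

**Changing the mixture.** Write the Gaussian fields with mixtures $\xi_N$ and $\xi$ as normalized sums of $J$ independent copies. Swap the copies one at a time by Lemma B.3, with $\tau=\beta\sqrt{N/J}$, and let $J\to\infty$. The two expected values of $F$ differ by at most $C\beta\sup|\xi_N-\xi|$.

Summing over layers and using (3), we obtain with the stated probability
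$$|F(X)-\mathbb EF(G)|\le C(1+\beta)^2\Delta+r .\tag{4}$$
If $\beta\Delta>c$, then (4) holds trivially, because $\sup|X|\le C$ on $\Omega_L$ and $\mathbb E\sup|G|\le C$. This proves (a).

For (b) we may likewise assume that $\Delta$ is small. Take $\beta=\Delta^{-1/3}$, and let $ds,dt$ be uniform on $\Delta^{2/3}$-nets of $\mathcal A$ and $\mathcal B$. The nets have logarithmic size at most $CN\log(1/\Delta)$. Therefore
$$|F(f)-\Gamma(f)|\le C\Delta^{1/3}\big(\log(1/\Delta)+\|f\|_{C^{1/2}}\big).$$
Combining this with (4) proves (b). ∎

### B.4 Proof of Corollary 5.2

The bound on $\xi_N'(1)$ makes the convergence uniform and makes $\xi$ a mixture. So $\Delta\to0$, and it remains to extend (1) to $\xi$.

A constant term in $\xi$ shifts $G$ by $O(N^{-1/2})$. By rotation invariance, a linear term changes the field strength to $\sqrt{\lambda^2+\xi_1}+o(1)$. Thus (1) holds for every polynomial mixture.

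Now truncate $\xi$ at a large degree, and call the remainder $\xi_{>}$. Both sides of the first limit in (1) are Lipschitz in the supremum norm of $\xi$. For the left side this was shown in B.3. For the right side, use $\int\xi'\zeta\,dq=\xi(1)-\int\xi\,d\zeta$.

For the second limit, the Sudakov–Fernique inequality bounds the effect of truncation on the left side by $\sqrt{\xi_>'(1)}$. Suppose $\xi''\not\equiv0$, since otherwise there is nothing to truncate. Concavity gives $\chi(q)\ge(1-q)\chi(0)$, so near-minimizers of the truncated functionals have uniformly bounded $\chi(0)$. Hence truncation changes $\mathcal G$ by at most $C\xi_>'(1)$. Both errors tend to zero as the degree grows. ∎

## C The trivialization threshold

Throughout, $A=\xi'(1)+\lambda^2$ and $b=\xi''(1)$.

### C.1 Proof of Theorem 5.3(a)

We compare two small perturbations. They are almost indistinguishable inside a small ball, but they have different effects on $\mathcal G$.

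**A variational gap.** The constant $\chi=A^{-1/2}$ gives $\mathcal Q=\sqrt A$. Since $b>A$, there is $q_*<1$ with $\xi''(q_*)>A$. Along $\chi=A^{-1/2}-s(q-q_*)_+$, the derivative of $\mathcal Q$ at $s=0$ is $\frac12\int(q-q_*)_+(A-\xi'')<0$. Thus $\mathcal G(\xi)=\sqrt A-2\theta$ with $\theta>0$.

Let $\mathcal C=\{\chi:\mathcal Q(\xi,\chi)\le\sqrt A-\theta\}$. As in B.4, $\chi(0)\le K$ on $\mathcal C$ for some $K$. Using $1/\chi\ge1/\chi(0)$, we get
$$\mathcal Q(\xi,\chi)\ge\sqrt A-\frac12\int\xi''\,(\chi(0)-\chi).$$
Since $\xi''$ is integrable and $0\le\chi(0)-\chi\le K$, there is $c_*>0$ with $\chi(0)-\int\chi\ge c_*$ on $\mathcal C$.

Fix $\delta\in(0,1)$ with $\delta^2K\le c_*/2$, and put $\tau'=(1-\delta^2)\tau$. On $\mathcal C$,
$$\mathcal Q(\xi+\tau q^2/2,\chi)-\mathcal Q(\xi+\tau'q,\chi)=\frac\tau2\Big(\int\chi-(1-\delta^2)\chi(0)\Big)\le-\frac{c_*\tau}4 .$$
For small $\tau$ we have $\mathcal G(\xi+\tau'q)<\sqrt A-\theta$, so minimizing sequences for $\xi+\tau'q$ eventually lie in $\mathcal C$. Therefore
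$$\mathcal G(\xi+\tau q^2/2)\le\mathcal G(\xi+\tau'q)-c_*\tau/4 .\tag{5}$$

**Few valleys would close the gap.** Let $G_1,G_2$ have mixtures $q$ and $q^2/2$ and be independent of the decoder. Fix a small $\tau$ with $4\sqrt\tau\le\varepsilon$, and put
$$M_1=\max(-f_\lambda+\sqrt{\tau'}G_1),\qquad M_2=\max(-f_\lambda+\sqrt\tau G_2).$$
W.h.p. both fields are $C$-Lipschitz. Apply Theorem 5.1(b) conditionally on them, then Gaussian concentration and (1). This gives $M_1\to\mathcal G(\xi+\tau'q)$ and $M_2\to\mathcal G(\xi+\tau q^2/2)$ in probability.

Condition on a decoder for which $\{f_\lambda\le\min f_\lambda+\varepsilon\}$ is covered by at most $e^{\sigma N}$ balls of radius $\delta$. W.h.p. $\sup|G_1|\le2$, so $M_1$ is attained in one of these balls.

Two points of one ball have overlap $q\ge1-2\delta^2$. The increment variances of $\sqrt{\tau'}G_1$ and $\sqrt\tau G_2$ between them satisfy
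$$2\tau'(1-q)/N\le\tau(1-q^2)/N.$$
Apply the Sudakov–Fernique inequality for processes with the same mean $-f_\lambda$. The expected maximum of $-f_\lambda+\sqrt{\tau'}G_1$ on each ball is then at most the conditional mean of $M_2$.

All these maxima are sub-Gaussian with variance parameter $\tau/N$. A union bound gives $M_1\le M_2+3\sqrt{\tau\sigma}$ with conditional probability $1-o(1)$, uniformly over such decoders. If $3\sqrt{\tau\sigma}<c_*\tau/8$, this is incompatible with (5). So w.h.p. no such cover exists, and a maximal $\delta$-separated subset has more than $e^{\sigma N}$ points. ∎

### C.2 The Gaussian landscape above the threshold

Assume (S) and $A>b$. The uniform derivative bounds give $\xi_N'(1)\to\xi'(1)$ and $\xi_N''(1)\to b$. The next lemma is a version of the result of [9], whose idea of controlling approximate critical points by annealed estimates we follow.

**Lemma C.1.** *Let $G$ have mixture $\xi_N$, and let $f=G-\lambda\langle m,\cdot\rangle$. There are $K,c>0$ such that w.h.p. the covariant derivatives of $f$ of orders $1$ to $3$ are bounded by $K$, and for every $u$,*
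$$|\nabla f(u)|\le c\quad\Longrightarrow\quad\nabla^2f(u)\succeq c\ \text{ or }\ \nabla^2f(u)\preceq-c.\tag{6}$$

*Proof.* By rotation invariance, up to an $o(1)$ error in $C^3$, we may take $f$ centred with mixture $\xi_N+\lambda^2q$.

**Derivative bounds.** Let $G_p$ be the homogeneous field with mixture $q^p$. Sudakov–Fernique and Gaussian concentration give $\sup|G_p|\le2\sqrt p$, except with probability $2e^{-Np/2}$. The norm of a symmetric tensor is attained on the diagonal. So the $j$-th derivative of $G_p$ on the unit ball is at most $2p^{j+1/2}$. Since $\sum_pp^9\xi_{N,p}\le C$, Cauchy–Schwarz gives the bound $K$.

**The complexity function.** Put $N'=N-1$, $A_N=\xi_N'(1)+\lambda^2$ and $b_N=\xi_N''(1)$. Differentiating the covariance shows that, at a fixed point,
$$\nabla f\sim\mathcal N(0,A_NI/N),\qquad\nabla^2f=\sqrt{b_N}\,J+yI,\qquad y\sim\mathcal N(0,(A_N+b_N)/N).$$
Here $J$ is an $N'\times N'$ GOE matrix with $\mathbb EJ_{ij}^2=(1+\delta_{ij})/N$, and $\nabla f,J,y$ are independent. With $\rho_{\rm sc}$ the semicircle law on $[-2,2]$, define
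$$\Sigma_\eta(y)=\frac{1-\log A}2-\frac{y^2}{2(A+b)}+\frac12\int\log\big((y+\sqrt b\,z)^2+\eta^2\big)\,\rho_{\rm sc}(dz).$$

Take $\eta=0$. For $|y|\le2\sqrt b$ the last term is $\frac12\log b+\frac{y^2}{4b}-\frac12$, so $\Sigma_0$ increases with $|y|$ there. For $|y|=s+b/s$ with $s\ge\sqrt b$, the last term is $\log s+\frac b{2s^2}$, and
$$\frac{d\Sigma_0}{d|y|}=\frac{A-s^2}{s(A+b)}.$$
Hence $\Sigma_0\le0$, with equality only at $|y|=y_*=\sqrt A+b/\sqrt A>2\sqrt b$. Fix $c_0>0$ with $2\sqrt b+4c_0<y_*$.

**Upper bound.** Call $u$ *bad* if $\lambda_{\min}(\nabla^2f)\le2c_0$ and $\lambda_{\max}(\nabla^2f)\ge-2c_0$. Integrating against surface measure, set
$$I=\int_S\Big(\frac N{2\pi\tau^2}\Big)^{N'/2}e^{-N|\nabla f|^2/2\tau^2}\det\big((\nabla^2f)^2+\eta^2\big)^{1/2}\,\mathbf 1_{\rm bad}.$$
The gradient factor has expectation at most $(N/2\pi A_N)^{N'/2}$, and $S$ has volume $(2\pi e/N)^{N/2}e^{o(N)}$.

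Given $y$, the logarithm of the determinant factor is an $O(1/\eta)$-Lipschitz function of the standard Gaussians in $J$. By the semicircle law, its mean is $N$ times the last term of $\Sigma_\eta$, up to $o(N)+O(\log(2+|y|))$.

Badness forces $|y|\le\sqrt{b_N}\|J\|+2c_0$. For $|y|\ge2\sqrt b+3c_0$, this has conditional probability at most $e^{-2c_1N}$ for some $c_1>0$. Gaussian concentration and Cauchy–Schwarz now give
$$\limsup\frac1N\log\mathbb EI\le\max\Big\{\sup_{|y|\le2\sqrt b+3c_0}\Sigma_\eta,\ \sup_y\Sigma_\eta-c_1\Big\}.$$
As $\eta\downarrow0$, these suprema decrease to those of $\Sigma_0$. Fix $\eta$ so that the right side is less than $-c_2<0$. This bound does not depend on $\tau$.

**Lower bound.** Suppose the derivative bounds hold and (6) fails at $u_0$, with $c=\min(c_0,\tau^2)$. Let $H=\nabla^2f(u_0)$. Consider $u=\exp_{u_0}z$, where $\langle z,(H^2+\eta^2)z\rangle\le4\tau^2$. Then $|z|\le2\tau/\eta$ and $|Hz|\le2\tau$.

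For small $\tau$, Taylor's formula gives the following.

- The point $u$ is bad.
- We have $|\nabla f(u)|^2\le|Hz|^2+C_\eta\tau^3$.
- Each Hessian eigenvalue is within $K|z|$ of the corresponding eigenvalue of $H$.

The Jacobian of $\exp_{u_0}$ is at least $e^{-N|z|^2}$. So the integrand, in the variable $z$, is at least $e^{-C_\eta\tau N}$ times the density of $\mathcal N\big(0,\frac{\tau^2}N(H^2+\eta^2)^{-1}\big)$. By Markov's inequality, this law gives mass at least $3/4$ to the set of $z$ considered. Therefore $I\ge\frac34e^{-C_\eta\tau N}$.

Choose $\tau$ with $C_\eta\tau<c_2/2$. Markov's inequality for $I$ finishes the proof. ∎

We record two deterministic consequences.

First, suppose all critical points of a $C^2$ function on $S$ are nondegenerate extrema, with $N\ge3$. Then there are exactly two. Indeed, the open gradient-flow basins of the minima partition the complement of the finitely many maxima, and this complement is connected. The same argument applies to the maxima.

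Second, call these points $u_-$ (minimum) and $u_+$ (maximum), for $f$ as in Lemma C.1. If $\nabla^2f(u)\succeq c$, then along every geodesic from $u$ of length $t\le c/(2K)$, the function $f$ increases by at least $-|\nabla f(u)|t+ct^2/4$. So when $|\nabla f(u)|$ is small enough,
$$\operatorname{dist}(u,u_-)\le8|\nabla f(u)|/c .\tag{7}$$
The same bound holds for $u_+$ when $\nabla^2f(u)\preceq-c$.

### C.3 Derivatives of the decoder energy

**Lemma C.2.** *Assume (S) and $n_\ell\le N^k$ for all $\ell$. Put $\delta=1/\log N$ and $P=N\log N$. W.h.p. the following hold along every unit-speed great circle, where $X(t)$ denotes the value of $X$ at time $t$.*

*(a) If $n\ge N\log^9N$, then $|X(t)-X(0)-tX'(0)|\le C\delta^2\sqrt{\log N}$ for $0\le t\le\delta$.*

*(b) If $n\ge P^3$, then $|X''|+|X'''|\le C\sqrt{\log N}$.*

*Proof.* W.h.p. all weight matrices have norm at most $N^k$. Then all derivatives of $a^\ell$ up to order four on the unit ball are at most $N^C$. It therefore suffices to work on a net of circles and times of size $e^{O(P)}$, with failure probability $e^{-C'P}$ at each point for a large $C'$.

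We induct on $\ell$, conditioning on earlier layers in $\Omega_{\ell-1}$. Write $h_i(t)=\langle w_{\ell i},a^{\ell-1}(t)\rangle$ and $\phi=\phi_{\ell i}$.

(a) Write $\operatorname{Rem}g=g(t)-g(0)-tg'(0)$. We prove
$$|\partial_ta^\ell|\le C,\qquad|\operatorname{Rem}a^\ell|\le C\delta^2,\qquad|\operatorname{Rem}Q_\ell|\le C\delta^2\sqrt{P/n}.$$
These hold for $\ell=0$. The first passes to layer $\ell$ by Bernstein's inequality for the average of $(h_i')^2$.

The variables $z_i=h_i(t)-h_i(0)$ and $\operatorname{Rem}h_i$ are Gaussian, with standard deviations $O(\delta)$ and $O(\delta^2)$. The remainder $e_i=\operatorname{Rem}\phi(h_i)$ satisfies
$$|e_i|\le C\min(z_i^2,|z_i|)+C|\operatorname{Rem}h_i|.$$
So $\|e_i\|_8\le C\delta^2$ and $\|e_i\|_{\psi_2}\le C\delta$. Bernstein's inequality bounds the average of $e_i^2$ by $C\delta^4+C\delta^2\sqrt{P/n}\le C\delta^4$. This is the second estimate.

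Next, $\operatorname{Rem}Q_\ell$ is the average of
$$E_i=2\phi(h_i(0))\,e_i+\big(\phi(h_i(t))-\phi(h_i(0))\big)^2.$$
These satisfy $\|E_i\|_4\le C\delta^2$ and $\|E_i\|_{\psi_1}\le C\delta$. By Cauchy–Schwarz, $\mathbb E|E_i|^j\le j!\,C\delta^4(C\delta)^{j-2}$ for $j\ge2$. Bernstein's inequality bounds the deviation from the conditional mean by
$$C\big(\delta^2\sqrt{P/n}+\delta P/n\big)\le C\delta^2\sqrt{P/n}.$$
The conditional mean is $\operatorname{Rem}V_\ell(Q_{\ell-1})$. By Lemma B.2 it is at most $C|\operatorname{Rem}Q_{\ell-1}|+CN/n\le C\delta^2\sqrt{P/n}$ in absolute value. This closes the induction. Multiplying by $\sqrt{n/N}$ gives (a).

(b) We prove $|\partial_t^ja^\ell|\le C$ and $|\partial_t^jQ_\ell|\le C\sqrt{P/n}$ for $1\le j\le3$. By induction, $h_i$ and its first three derivatives are Gaussian with bounded variances. By the chain rule, $|\partial_t^ja^\ell|^2$ and $\partial_t^jQ_\ell$ are averages of independent variables. These are bounded by polynomials in those Gaussians, of degrees $6$ and $4$ respectively.

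We use the following moment bound [25, Theorem 3.1]. If $E_1,\dots,E_M$ are independent and centred, $s\ge1$, and $\|E_i\|_j\le j^s$ for all $j\ge2$, then
$$\Big\|\sum_iE_i\Big\|_j\le C_s\big(\sqrt{jM}+j^s\big).$$
Take the moment order to be a large multiple of $P$. The two deviations are at most $C(\sqrt{P/n}+P^3/n)\le C$ and $C(\sqrt{P/n}+P^2/n)\le C\sqrt{P/n}$. The first conditional mean is bounded. The second is $\partial_t^jV_\ell(Q_{\ell-1})=O(\sqrt{P/n})$, by induction. ∎

### C.4 Proof of Theorem 5.3(b)

We use three min–max observables, whose order does not depend on $\delta$. The linear prior term is absorbed into $g$.

Each observable is Lipschitz in the supremum norm, so its Gaussian value concentrates at scale $N^{-1/2}$. Apply Theorem 5.1(b) with $\xi=\xi_N$ and $r=N^{-1/4}$. A lower bound that holds w.h.p. for the Gaussian $f$ of Lemma C.1 then holds w.h.p. for $f_\lambda$, with a loss of at most
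$$C(N/n)^{1/8}+2N^{-1/4}.\tag{8}$$
For the Gaussian $f$ we always have $\operatorname{drop}_\delta f(u)\ge\delta|\nabla f(u)|-K\delta^2/2$.

**Part 1.** Let $C_1=1+8(K+1)/c$, let $\delta$ be small, and suppose $\operatorname{dist}(u,u_-)\ge C_1\delta$. If $|\nabla f(u)|\ge(K+1)\delta$, the drop is at least $\delta^2$. Otherwise (6) and (7) force $\nabla^2f(u)\preceq-c$, and the drop is at least $c\delta^2/4$. Hence
$$\Gamma_1(f)=\inf_{\operatorname{dist}(u_1,u_2)\ge2C_1\delta}\ \max_{j=1,2}\operatorname{drop}_\delta f(u_j)\ge c'\delta^2,\qquad c'=\min(1,c/4).$$
For fixed $\delta$ the loss (8) tends to zero, so $\Gamma_1(f_\lambda)\ge c'\delta^2/2$. Take $u_1$ to be a global minimizer of $f_\lambda$, whose drop is zero.

**Part 2.** Let $\delta=1/\log N$. Let $\Gamma_2$ be the infimum of $\max_j\operatorname{drop}_\delta f(u_j)$ over triples of points at mutual distance at least $\rho$.

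One point of each triple is at distance at least $\rho/2$ from both $u_\pm$. By (6) and (7), its gradient is bounded below. So $\Gamma_2(f)\ge c_\rho\delta$ for some $c_\rho>0$. The loss (8) is $o(\delta)$, and hence $\Gamma_2(f_\lambda)\ge c_\rho\delta/2$.

By Lemma C.2(a),
$$\operatorname{drop}_\delta f_\lambda(u)\le\delta|\nabla f_\lambda(u)|+o(\delta)$$
uniformly in $u$. Thus $\{|\nabla f_\lambda|\le c_\rho/4\}$ contains no such triple, and two balls of radius $\rho$ cover it.

**Part 3.** Again let $\delta=1/\log N$. For a unit tangent vector $v$ at $u$, put
$$\partial_\delta^2f(u,v)=f(\exp_u\delta v)+f(\exp_u(-\delta v))-2f(u),$$
$$\Gamma_3(f)=\inf_{u,v_+,v_-}\max\big\{\delta\operatorname{drop}_\delta f(u),\ \partial_\delta^2f(u,v_+),\ -\partial_\delta^2f(u,v_-)\big\}.$$
For the Gaussian field, the first entry is at least $c\delta^2/2$ when $|\nabla f(u)|>c$. Otherwise (6) gives the same bound for one of the other two entries. The loss (8) is $o(\delta^2)$, so $\Gamma_3(f_\lambda)\ge c\delta^2/4$.

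Let $u$ be a critical point of $f_\lambda$. By Lemma C.2(b), the first entry is $O(\delta^3\sqrt{\log N})=o(\delta^2)$. Hence either $\partial_\delta^2f_\lambda(u,v)\ge c\delta^2/4$ for all $v$, or $\partial_\delta^2f_\lambda(u,v)\le-c\delta^2/4$ for all $v$. The same lemma gives
$$\big|\delta^{-2}\partial_\delta^2f_\lambda(u,v)-\nabla^2f_\lambda(u)[v,v]\big|\le C\delta\sqrt{\log N}\to0 .$$
Every critical point is therefore a nondegenerate extremum. By the first consequence in C.2, there are exactly two. ∎
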